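\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip,enumitem}
\setlist{nosep}
\setenumerate[1]{label={(\arabic*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bP}{b\mathcal{P}}
\newcommand{\ptp}{\,\widehat{\otimes}_{\pi}\,}
\newcommand{\eps}{\epsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Continuity of the stochastic integral with respect to cylindrical semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

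\begin{document}
\maketitle

\begin{abstract}
We determine the locally convex spaces $\Phi$ on which the stochastic integral with respect to every cylindrical semimartingale is continuous, for \'Emery's topology, on the projective tensor product of $\Phi$ with the bounded predictable processes. A Banach space has this property if and only if its dual has finite cotype. We also find the exact range of $r\in[1,2]$ for which an equivalent change of measure makes every cylindrical semimartingale on a Banach space an $\mathcal{H}^{r}$-semimartingale on bounded intervals. On an arbitrary locally convex space we prove a weak type inequality, which defines the integral under a sharp logarithmic summability condition. As a consequence, every cylindrical semimartingale on a nuclear space is a good integrator, and among metrizable spaces this characterizes nuclearity. These results answer two questions of Fonseca-Mora.
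\end{abstract}

\emph{MSC2020 subject classifications.} Primary 60H05; Secondary 60B11, 60G48, 46B09, 46A11.

\section{Introduction}

A cylindrical semimartingale on a locally convex space $\Phi$ is a linear map $X$ from $\Phi$ into the space $S^{0}$ of real semimartingales. We always assume that it is continuous for \'Emery's topology. The notion covers the usual noises of infinite dimensional stochastic analysis, and there are integration theories for several subclasses, such as cylindrical L\'evy processes \cite{JR} and cylindrical continuous local martingales \cite{VY}. A general $X$ is harder to handle, because it need not have moments or a decomposition that is linear in $\phi$.

Let $\bP$ be the Banach space of bounded predictable processes. The integral of an elementary integrand $H=\sum_{i\le n}h_{i}\phi_{i}\in\Phi\otimes\bP$ has to be
\[
I_{X}(H)=\sum_{i\le n}h_{i}\cdot X(\phi_{i}),
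\]
and the problem is to extend $I_{X}$. Fonseca-Mora \cite{FM21} proved that $I_{X}$ is continuous into $S^{0}$ for a tensor topology that is in general not locally convex. For the projective tensor product $\Phi\ptp\bP$, whose elements can be described as processes, he obtained continuity only into the convexification $(S^{0})_{lcx}$ of $S^{0}$. He left two questions open, after Theorem 3.9 and Definition 4.11 of \cite{FM21}. Is the integral always continuous from $\Phi\ptp\bP$ into $S^{0}$? If $\Phi$ is complete, barrelled and nuclear, is every $X$ a \emph{good integrator}, that is, is the integral continuous into $S^{0}$ under uniform convergence of the integrands?

Much of the theory depends on the answers. The Riemann representation, the integration by parts formula and the stochastic Fubini theorem of \cite{FM21} assume a good integrator. So do the results on continuity in the integrator in \cite{FM23} and the vector-valued integral of \cite{FM25}. Positive answers were known under moment conditions on $X$ \cite{FM21}. In \cite{FM25} it is shown that the good integrator property is stable under localization and holds for semimartingales with a version in a Hilbert space. In this article we settle both questions. The background we need is collected in Section \ref{secPrelim}.

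Section \ref{secLC} concerns arbitrary locally convex spaces. We prove that, outside one event of small probability, all the integrals $h\cdot X(\phi)$ satisfy a weak $L^{1}$ inequality (Theorem \ref{thmWeak}). This gives an integral for every process $\sum_{i}h_{i}\phi_{i}$ whose terms are absolutely summable with the weight $\log(1+i)$ (Theorem \ref{thmLog}). The weight is optimal, so the first question has a negative answer in general (Example \ref{exLog}). We then characterize the spaces for which the answer is positive, by a condition that involves neither time nor filtrations (Theorem \ref{thmProj}).

In Section \ref{secBanach} we identify this condition for Banach spaces: the answer is positive exactly when $\Phi'$ has finite cotype (Theorem \ref{thmBanach}). In that case one equivalent change of measure puts all the $X(\phi)$ in $\mathcal{H}^{1}_{S}$ on bounded intervals, continuously in $\phi$. The same theorem gives the necessary and sufficient condition for $\mathcal{H}^{r}_{S}$, for each $1\le r\le2$.

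In Section \ref{secNuclear} we answer the second question positively, for every nuclear space and with no completeness or barrelledness assumption. The integral is continuous even from the ucp topology into \'Emery's topology, and it satisfies a dominated convergence theorem (Theorem \ref{thmNuclear}). Conversely, a metrizable space on which every cylindrical semimartingale is a good integrator is nuclear (Theorem \ref{thmConverse}). This converse fails without metrizability. Section \ref{secFinal} compares our results and methods with earlier work.

\section{Preliminaries}\label{secPrelim}

\subsection{Locally Convex Spaces and Banach Spaces}

Our vector spaces are real, and $\Phi$ is a Hausdorff locally convex space. For a continuous seminorm $p$ we write $\Phi_{p}$ for the completion of $\Phi/\ker p$ and $i_{p}:\Phi\to\Phi_{p}$ for the canonical map. The dual of $\Phi_{p}$ is $\Phi'_{p}\subseteq\Phi'$, with norm $p'$. The space $\Phi$ is \emph{nuclear} if its topology is generated by Hilbertian seminorms and each continuous Hilbertian seminorm $p$ is dominated by another one, $q$, for which $\Phi_{q}\to\Phi_{p}$ is Hilbert--Schmidt.

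We write $\Prob_{\sigma}$ and $\Exp_{\sigma}$ for probability and expectation over uniformly distributed signs $\sigma\in\{-1,1\}^{n}$. A Banach space $E$ has \emph{cotype} $s\in[2,\infty)$ if $(\sum\|f_{i}\|^{s})^{1/s}\le c\,\Exp_{\sigma}\|\sum\sigma_{i}f_{i}\|$ for all finite families in $E$. Let $s(E)\in[2,\infty]$ be the infimum of these $s$. An operator $v$ between Banach spaces is \emph{$s$-summing} if
\[
\Big(\sum\|vx_{i}\|^{s}\Big)^{1/s}\le c\sup_{\|x'\|\le1}\Big(\sum|x'(x_{i})|^{s}\Big)^{1/s}
\]
for all finite families, and $\pi_{s}(v)$ is the least such $c$. We use three classical results.

\begin{enumerate}[label=(B\arabic*)]
\item If $E$ is infinite dimensional, then for each $n$ there are $f_{1},\dots,f_{n}\in E$ with $\|f_{i}\|>1/2$ and $\|\sum a_{i}f_{i}\|\le\|a\|_{\ell_{s(E)}}$ for all $a\in\R^{n}$ (Maurey and Pisier \cite{MP}).
\item If $E$ has cotype $s_{0}$, and either $s>s_{0}$ or $s=s_{0}=2$, then every operator $c_{0}\to E$ is $s$-summing (Maurey; see \cite[Theorem 11.14]{DJT}).
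\item $\Phi$ is nuclear if and only if for each continuous seminorm $p$ there is a continuous seminorm $q\ge p$ such that $\Phi'_{p}\to\Phi'_{q}$ is $1$-summing \cite[Section 4.1]{Pietsch}.
\end{enumerate}

If all operators $v:c_{0}\to E$ are $s$-summing, the closed graph theorem gives $\pi_{s}(v)\le c\|v\|$. This bound passes to operators on $\ell_{\infty}^{n}$ and hence, by density of the simple functions, to operators on any space $L^{\infty}$.

\subsection{Semimartingales}

A \emph{stochastic basis} is a complete probability space $(\Omega,\mathcal{F},\Prob)$ with a filtration $(\mathcal{F}_{t})$ satisfying the usual conditions. We call it \emph{rich} if $\Prob$ is atomless on $\mathcal{F}_{t_{0}}$ for some $t_{0}$. There are then $\mathcal{F}_{t_{0}}$-measurable i.i.d.\ sequences with any given law. A basis that carries a Brownian motion is rich.

The space $L^{0}$ has the topology of convergence in probability, and $\bP$ has the uniform norm $\|\cdot\|_{u}$. We put $z^{*}_{T}=\sup_{t\le T}|z_{t}|$ and write $V_{T}(a)$ for the total variation of $a$ on $[0,T]$. Integrals and brackets include the initial value: $(h\cdot z)_{0}=h_{0}z_{0}$ and $[z]=z^{2}-2z_{-}\cdot z$, where $z_{0-}=0$. For $z\in S^{0}$ let
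\[
\rho_{T}(z)=\sup_{\|h\|_{u}\le1}\Prob\big((h\cdot z)^{*}_{T}>1\big).
\]
The sets $\{z:\rho_{T}(z/\lambda)\le\eps\}$, with $T,\lambda,\eps>0$, form a basis of neighborhoods of zero for \'Emery's topology. The norm of $\mathcal{H}^{r}_{S}$ is the infimum of $\|[m]_{\infty}^{1/2}+V_{\infty}(a)\|_{L^{r}}$ over all decompositions $z=m+a$ into a local martingale and a finite variation process with $a_{0}=0$. The following facts are standard; see \cite{DM,Emery,Memin,Protter}.

\begin{enumerate}[label=(S\arabic*)]
\item $S^{0}$ is a complete metrizable topological vector space. If $h_{n}\to0$ pointwise and boundedly, then $h_{n}\cdot z\to0$ in $S^{0}$.
\item Let $\Q\ll\Prob$, and augment the filtration by the $\Q$-null sets. Semimartingales remain semimartingales, with the same brackets and the same integrals of locally bounded predictable processes. Each predictable process of the new filtration is $\Q$-indistinguishable from one of the old. Taking $\Q=\Prob(\,\cdot\,|B)$ shows that the integral is \emph{local}: if $h=0$ on $[0,T]\times B$, then $(h\cdot z)^{*}_{T}=0$ a.s.\ on $B$.
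\item If $a$ is predictable and of finite variation, with $a_{0}=0$, then $V_{T}(a)=(g\cdot a)_{T}$ for some $g\in\bP$ with $\|g\|_{u}\le1$.
\item Let $1\le r<\infty$ and $[z]_{T}^{1/2}\in L^{r}$. The stopped process $z^{T}$ has a unique decomposition $m+a$, where $m$ is a local martingale and $a$ is as in (S3). There is a universal constant $\kappa_{r}$ such that
\[
\|(h\cdot m)^{*}_{T}\|_{L^{r}}\le\kappa_{r}\|h\|_{u}\,\|[z]_{T}^{1/2}\|_{L^{r}}.
\]
This combines the Burkholder--Davis--Gundy inequality with the Stein--L\'epingle inequality $\|[a]_{T}^{1/2}\|_{L^{r}}\le c_{r}\|[z]_{T}^{1/2}\|_{L^{r}}$ (see \cite{Lepingle} and \cite[Chapter VII]{DM}).
\item For $1\le r<\infty$, the norm of $\mathcal{H}^{r}_{S}$ is equivalent to $\sup_{\|h\|_{u}\le1}\|(h\cdot z)^{*}_{\infty}\|_{L^{r}}$ \cite[VII.104]{DM}.
\end{enumerate}

\subsection{Four Lemmas on Random Variables}

The following lemmas are known, and we prove them in the form we need. The first is Nikishin's exhaustion argument \cite{Nikishin}. The second is a version of the inequality of Stein and Weiss \cite{SW}, and the third comes from Maurey's factorization theory \cite{Maurey}.

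\begin{lemma}\label{lemExhaust}
Let $(B_{\alpha})$ be a family of events and let $c_{\alpha}\ge0$. Suppose that $\Prob(B_{\alpha_{1}}\cup\dots\cup B_{\alpha_{n}})\le\eps$ whenever $c_{\alpha_{1}}+\dots+c_{\alpha_{n}}\le1$. Then there is an event $A$ with $\Prob(A)\ge1-\eps$ and $\Prob(A\cap B_{\alpha})\le c_{\alpha}$ for all $\alpha$.
\end{lemma}
\begin{proof}
Take a maximal family of disjoint events $D_{i}$ such that $D_{i}\subseteq B_{\alpha_{i}}$ and $\Prob(D_{i})>c_{\alpha_{i}}$ for some $\alpha_{i}$. It is countable and $\sum c_{\alpha_{i}}\le1$, so $\Prob(\bigcup D_{i})\le\eps$. By maximality, $A=\Omega\setminus\bigcup D_{i}$ has the required property.
\end{proof}

\begin{lemma}\label{lemSW}
If $\xi_{i}\ge0$ and $\Prob(\xi_{i}>\lambda)\le a_{i}/\lambda$ for all $\lambda>0$ and $i\ge1$, then
\[
\Prob\Big(\sum_{i}\xi_{i}>\lambda\Big)\le\frac{8}{\lambda}\sum_{i}a_{i}\log(1+i).
\]
\end{lemma}
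\begin{proof}
By scaling let $\lambda=1$. The numbers $b_{i}=1/(2i(i+1))$ have sum $1/2$. If $\sum\xi_{i}>1$, then either some $\xi_{i}>1$ or $\sum(\xi_{i}\wedge1-b_{i})^{+}>1/2$. Since $\Exp(\xi_{i}\wedge1-b_{i})^{+}\le a_{i}\log(1/b_{i})\le3a_{i}\log(1+i)$, the probability is at most $\sum a_{i}(1+6\log(1+i))$.
\end{proof}

\begin{lemma}\label{lemConvex}
Let $\mathcal{K}$ be a convex set of nonnegative random variables with $\Prob(\xi>1)\le\eps$ for all $\xi\in\mathcal{K}$. Then there is an event $A$ with $\Prob(A)\ge1-2\eps$ and $\Exp(\one_{A}\xi)\le2$ for all $\xi\in\mathcal{K}$.
\end{lemma}
\begin{proof}
The bounded variables $\eta\ge0$ that are dominated by a member of $\mathcal{K}$ form a convex set. The set $W=\{w\in L^{\infty}:0\le w\le1,\ \Exp w\ge1-\eps\}$ is convex and weak$^{*}$ compact. For each $\eta$, the element $w=\one_{\{\eta\le1\}}$ of $W$ satisfies $\Exp(w\eta)\le1$. By the minimax theorem one $w\in W$ satisfies this for all $\eta$. Take $A=\{w\ge1/2\}$.
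\end{proof}

\begin{lemma}\label{lemHalf}
Let $\xi_{1},\dots,\xi_{n}\ge0$ and let $w_{i}\ge0$ be constants with $\Prob(\xi_{i}\ge w_{i})\ge1/2$. Then $\Prob(\sum\xi_{i}\ge\frac14\sum w_{i})\ge1/3$.
\end{lemma}
\begin{proof}
By Markov's inequality, $\sum w_{i}\one_{\{\xi_{i}<w_{i}\}}$ exceeds $\frac34\sum w_{i}$ with probability at most $2/3$.
\end{proof}

\section{Stochastic Integration in Locally Convex Spaces}\label{secLC}

\begin{assumption}
Throughout, a cylindrical semimartingale is a \emph{continuous} linear map $X:\Phi\to S^{0}$.
\end{assumption}

This is equivalent to Assumption 3.1 of \cite{FM21}, as one sees by pulling back the metric of $S^{0}$ to $\Phi$. We identify $\Phi\otimes\bP$ with the space of elementary integrands. Its projective topology is given by the seminorms
\[
\|H\|_{\pi,p}=\inf\Big\{\sum_{i\le n}\|h_{i}\|_{u}\,p(\phi_{i}):H=\sum_{i\le n}h_{i}\phi_{i}\Big\},
\]
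and $\Phi\ptp\bP$ is the completion.

\begin{remark}\label{remLcx}
Continuity into $(S^{0})_{lcx}$ does not determine an extension of $I_{X}$, because that space need not be Hausdorff. On a rich basis, let $z\in S^{0}$ vanish on $[0,t_{0}]$, and partition $\Omega$ into events $B_{1},\dots,B_{n}\in\mathcal{F}_{t_{0}}$ of probability $1/n$. Then $z$ is the average of the semimartingales $n\one_{B_{k}}z$, and $\rho_{T}(n\one_{B_{k}}z/\lambda)\le1/n$. Thus $z$ lies in every convex neighborhood of zero. The uniqueness assertions in \cite[Theorems 3.9 and 4.10]{FM21} therefore need a stronger form of continuity. All our extensions are limits in $S^{0}$ itself.
\end{remark}

\subsection{A Weak Type Inequality}

\begin{theorem}\label{thmWeak}
Let $X$ be a cylindrical semimartingale on $\Phi$, $T>0$ and $0<\eps<1$. There exist an event $A$ with $\Prob(A)\ge1-\eps$ and a continuous seminorm $p$ such that
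\begin{equation}\label{eqWeak}
\Prob\big(A\cap\{(h\cdot X(\phi))^{*}_{T}>\lambda\}\big)\le\frac{\|h\|_{u}\,p(\phi)}{\lambda},\qquad h\in\bP,\ \phi\in\Phi,\ \lambda>0.
\end{equation}
\end{theorem}

For one fixed $h$ this is Nikishin's theorem. To make $A$ independent of $h$ we need the following lemma, in which each semimartingale has its own integrand and the constants do not depend on $n$. It is a quantitative relative of the radonification theorem of \cite{JKRR}.

\begin{lemma}\label{lemKey}
Let $0<\eps<1$, $\delta=\eps/56$ and $K=1+12\kappa_{2}/\sqrt{\eps}$. Suppose that $z_{1},\dots,z_{n}\in S^{0}$ satisfy $\rho_{T}(\sum\sigma_{i}z_{i})\le\delta$ for all signs $\sigma$. Then, whenever $\|h_{i}\|_{u}\le1$,
\[
\Prob\Big(\max_{i\le n}(h_{i}\cdot z_{i})^{*}_{T}>K\Big)\le\eps.
\]
\end{lemma}
\begin{proof}
Write $z_{\sigma}=\sum\sigma_{i}z_{i}$ and $G=\sum[z_{i}]_{T}$.

\textbf{Step 1: the brackets.} Let $z\in S^{0}$ and $h=z_{-}\one_{\{|z_{-}|\le1\}}$. By locality, $[z]_{T}\le1+2(h\cdot z)^{*}_{T}$ on $\{z^{*}_{T}\le1\}$. Hence
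\begin{equation}\label{eqBracket}
\Prob([z]_{T}>3)\le2\rho_{T}(z).
\end{equation}
Almost surely, $\Exp_{\sigma}[z_{\sigma}]_{T}=G$ and $\Exp_{\sigma}[z_{\sigma}]_{T}^{2}=G^{2}+2\sum_{i\ne j}[z_{i},z_{j}]_{T}^{2}\le3G^{2}$. The Paley--Zygmund inequality gives $\Prob_{\sigma}([z_{\sigma}]_{T}>3)\ge1/12$ on $\{G>6\}$. By \eqref{eqBracket} and Fubini's theorem, $\Prob(G>6)\le24\delta<1/2$.

\textbf{Step 2: the martingale parts.} Let $\Q=\Prob(\,\cdot\,|\,G\le6)$, so that $\Q\le2\Prob$. Decompose $z_{i}^{T}=m_{i}+a_{i}$ under $\Q$ as in (S4), and put $L=6\kappa_{2}/\sqrt{\eps}$. Then
\begin{equation}\label{eqMart}
\Q\Big(\max_{i}(h_{i}\cdot m_{i})^{*}_{T}>L\Big)\le\frac{\kappa_{2}^{2}\,\Exp_{\Q}G}{L^{2}}\le\frac{\eps}{6}.
\end{equation}

\textbf{Step 3: the drifts.} The decomposition of $z_{\sigma}^{T}$ is $m_{\sigma}+a_{\sigma}$, where $m_{\sigma}=\sum\sigma_{i}m_{i}$ and $a_{\sigma}=\sum\sigma_{i}a_{i}$. By (S2) and (S3) there is $g_{\sigma}\in\bP$ with $\|g_{\sigma}\|_{u}\le1$ such that, $\Q$-a.s.,
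\[
V_{T}(a_{\sigma})=(g_{\sigma}\cdot z_{\sigma})_{T}-(g_{\sigma}\cdot m_{\sigma})_{T}.
\]
Therefore $\Q(V_{T}(a_{\sigma})>1+L)\le2\delta+\kappa_{2}^{2}L^{-2}\Exp_{\Q}[z_{\sigma}]_{T}$. The average of the right side over $\sigma$ is at most $2\delta+\eps/6$.

If $\sigma$ and $\sigma'$ differ only in the $j$th sign, then $V_{T}(a_{\sigma})+V_{T}(a_{\sigma'})\ge2V_{T}(a_{j})$. So $\Prob_{\sigma}(V_{T}(a_{\sigma})\ge\max_{j}V_{T}(a_{j}))\ge1/2$ for each $\omega$, and Fubini's theorem gives
\begin{equation}\label{eqDrift}
\Q\Big(\max_{j}V_{T}(a_{j})>1+L\Big)\le4\delta+\frac{\eps}{3}.
\end{equation}

Finally, $(h_{i}\cdot z_{i})^{*}_{T}\le(h_{i}\cdot m_{i})^{*}_{T}+V_{T}(a_{i})$ and $K=1+2L$. By Step 1, \eqref{eqMart} and \eqref{eqDrift}, the probability in the statement is at most $28\delta+\eps/2=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmWeak}]
Take $\delta$ and $K$ from Lemma \ref{lemKey}. Choose a continuous seminorm $p_{0}$ such that $p_{0}(\phi)\le1$ implies $\rho_{T}(X(\phi))\le\delta$. For $\|h\|_{u}\le1$ and $\phi\in\Phi$ let
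\[
B_{h,\phi}=\{(h\cdot X(\phi))^{*}_{T}>K\},\qquad c_{h,\phi}=p_{0}(\phi).
\]
If $\sum p_{0}(\phi_{i})\le1$, Lemma \ref{lemKey} applies to $z_{i}=X(\phi_{i})$ and gives $\Prob(\bigcup B_{h_{i},\phi_{i}})\le\eps$. Lemma \ref{lemExhaust} then provides $A$ with $\Prob(A\cap B_{h,\phi})\le p_{0}(\phi)$. By homogeneity, \eqref{eqWeak} holds with $p=Kp_{0}$.
\end{proof}

\subsection{Construction of the Stochastic Integral}

\begin{definition}
We denote by $\bP_{\log}(\Phi)$ the set of processes $H:\R_{+}\times\Omega\to\Phi$ that are pointwise sums $H=\sum_{i\ge1}h_{i}\phi_{i}$, with $h_{i}\in\bP$, $\phi_{i}\in\Phi$ and
\[
\sum_{i}\log(1+i)\,\|h_{i}\|_{u}\,p(\phi_{i})<\infty\quad\text{for every continuous seminorm }p.
\]
\end{definition}

Interlacing two such series gives a third, so $\bP_{\log}(\Phi)$ is a vector space.

\begin{theorem}\label{thmLog}
Let $X$ be a cylindrical semimartingale and let $H=\sum h_{i}\phi_{i}\in\bP_{\log}(\Phi)$. The series
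\[
\int H\,dX:=\sum_{i}h_{i}\cdot X(\phi_{i})
\]
converges in $S^{0}$, and its sum does not depend on the representation of $H$.
\end{theorem}
\begin{proof}
Fix $T$ and $\eps$, and take $A$ and $p$ from Theorem \ref{thmWeak}. Apply Lemma \ref{lemSW} to the variables $\one_{A}((gh_{i})\cdot X(\phi_{i}))^{*}_{T}$, where $\|g\|_{u}\le1$. This gives
\begin{equation}\label{eqLog}
\rho_{T}\Big(\frac1\lambda\sum_{i=k}^{l}h_{i}\cdot X(\phi_{i})\Big)\le\eps+\frac{8}{\lambda}\sum_{i=k}^{l}\log(1+i)\,\|h_{i}\|_{u}\,p(\phi_{i}).
\end{equation}
Hence the partial sums are Cauchy and converge. Since $\rho_{T}$ is lower semicontinuous, \eqref{eqLog} also holds for $l=\infty$.

For the second assertion it suffices to show that the sum $z$ vanishes when $H=0$. Given $n$, partition $\R_{+}\times\Omega$ into finitely many nonempty predictable sets $D_{j}$ on which $h_{1},\dots,h_{n}$ oscillate by at most $1/n$. Pick $x_{j}\in D_{j}$ and put $h_{i}^{n}=\sum_{j}h_{i}(x_{j})\one_{D_{j}}$ for all $i$. By continuity of $X$,
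\[
\sum_{i\le l}h_{i}^{n}\cdot X(\phi_{i})=\sum_{j}\one_{D_{j}}\cdot X\Big(\sum_{i\le l}h_{i}(x_{j})\phi_{i}\Big)\longrightarrow0\qquad(l\to\infty).
\]
Thus $z=\sum_{i}(h_{i}-h_{i}^{n})\cdot X(\phi_{i})$. We have $\|h_{i}-h_{i}^{n}\|_{u}\le2\|h_{i}\|_{u}$, and this norm tends to $0$ as $n\to\infty$. Now \eqref{eqLog} yields $\rho_{T}(z/\lambda)\le\eps$ for all $T$, $\lambda$ and $\eps$, so $z=0$.
\end{proof}

The following construction will give most of our counterexamples. For a continuous linear map $Y:\Phi\to L^{0}(\mathcal{F}_{t_{0}})$, define a cylindrical semimartingale by
\[
X^{Y}_{t}(\phi)=Y(\phi)\min\{(t-t_{0})^{+},1\}.
\]
The process $h_{\phi}=\operatorname{sgn}(Y(\phi))\one_{(t_{0},\infty)}$ is predictable, and
\begin{equation}\label{eqXY}
(h_{\phi}\cdot X^{Y}(\phi))_{t_{0}+1}=|Y(\phi)|.
\end{equation}

\begin{example}\label{exLog}
The logarithmic weight is optimal. On a rich basis let $(\theta_{i})$ be independent, $\mathcal{F}_{t_{0}}$-measurable standard Cauchy variables. Let $\Phi=\ell_{1}$ and $Y(x)=\sum x_{i}\theta_{i}$. Since $Y(x)$ has the law of $\|x\|_{1}\theta_{1}$, the map $Y$ is continuous.

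Let $(c_{i})$ be any positive, decreasing, summable sequence with $\sum c_{i}\log(1+i)=\infty$. Then $c_{i}=O(1/i)$, so $\sum c_{i}\log(1/c_{i})=\infty$. The three series theorem gives $\sum c_{i}|\theta_{i}|=\infty$ a.s. The series $\sum c_{i}h_{e_{i}}e_{i}$ converges absolutely in $\ell_{1}\ptp\bP$. By \eqref{eqXY}, the integrals of its partial sums with respect to $X^{Y}$ tend to $+\infty$ at time $t_{0}+1$.
\end{example}

\subsection{Integrands in the Projective Tensor Product}

We now characterize the spaces on which the logarithm can be removed.

\begin{definition}
Let $1\le r<\infty$. We say that $\Phi$ has \emph{property $(F_{r})$} if the following holds on every probability space. For each continuous linear $Y:\Phi\to L^{0}$ and each $\eps>0$, there are an event $A$ with $\Prob(A)\ge1-\eps$ and a continuous seminorm $p$ such that $\|\one_{A}Y(\phi)\|_{L^{r}}\le p(\phi)$ for all $\phi$.
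\end{definition}

\begin{theorem}\label{thmProj}
For a locally convex space $\Phi$ and $1\le r<\infty$, the following are equivalent.
\begin{enumerate}
\item $\Phi$ has property $(F_{r})$.
\item For every cylindrical semimartingale $X$, on any stochastic basis, and all $T,\eps>0$, there are an event $A$ with $\Prob(A)\ge1-\eps$ and a continuous seminorm $p$ such that
\[
\|\one_{A}(h\cdot X(\phi))^{*}_{T}\|_{L^{r}}\le\|h\|_{u}\,p(\phi),\qquad h\in\bP,\ \phi\in\Phi.
\]
\end{enumerate}
For $r=1$ they are also equivalent to:
\begin{enumerate}[resume]
\item For every cylindrical semimartingale $X$, on any stochastic basis, $I_{X}$ has a unique continuous linear extension $\Phi\ptp\bP\to S^{0}$.
\end{enumerate}
\end{theorem}

We shall use $(F_{r})$ twice, first for the bracket and then for the variation of the drift. Neither is linear in $\phi$, and the next lemma deals with this.

\begin{lemma}\label{lemLinearize}
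Let $\Phi$ have property $(F_{r})$, and let $N:\Phi\to L^{0}$ satisfy $N(\phi)\to0$ as $\phi\to0$. Suppose that for any $\phi_{1},\dots,\phi_{n}$ there is a random seminorm $\nu_{\omega}$ on $\R^{n}$ such that $e^{-\nu_{\omega}}$ is positive definite and $N(\sum u_{j}\phi_{j})=\nu(u)$ a.s.\ for each $u\in\R^{n}$. Then for each $\eps>0$ there are an event $A$ with $\Prob(A)\ge1-\eps$ and a continuous seminorm $p$ such that $\|\one_{A}N(\phi)\|_{L^{r}}\le p(\phi)$ for all $\phi$.
\end{lemma}
\begin{proof}
The function $\chi(\phi)=\Exp e^{-N(\phi)}$ is a characteristic function on each finite dimensional subspace. Kolmogorov's theorem, applied along a Hamel basis, gives a linear map $Y:\Phi\to L^{0}(\Omega',\Prob')$ with $\Exp'e^{iY(\phi)}=\chi(\phi)$. The variable $Y(\phi)$ is distributed as $N(\phi)$ times an independent standard Cauchy variable, so $Y$ is continuous. Let $\eta=\eps/12$. By $(F_{r})$ and Markov's inequality there is a continuous seminorm $p$ such that
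\[
\sum p(\phi_{j})^{r}\le1\quad\Longrightarrow\quad\Prob'\Big(\sum|Y(\phi_{j})|^{r}>1\Big)\le2\eta.
\]

Fix such a family $\phi_{1},\dots,\phi_{n}$, and let $\mu_{\omega}$ be the law on $\R^{n}$ with characteristic function $e^{-\nu_{\omega}}$. The vector $(Y(\phi_{j}))_{j}$ has law $\int\mu_{\omega}\,\Prob(d\omega)$. Under $\mu_{\omega}$ the coordinate $y_{j}$ is Cauchy with scale $N(\phi_{j})(\omega)$, so $|y_{j}|\ge N(\phi_{j})(\omega)$ with probability at least $1/2$. Lemma \ref{lemHalf}, applied under each $\mu_{\omega}$, gives
\[
\Prob\Big(\sum N(\phi_{j})^{r}>4\Big)\le3\,\Prob'\Big(\sum|Y(\phi_{j})|^{r}>1\Big)\le6\eta.
\]
By homogeneity, the variables $\frac14\sum N(\phi_{j})^{r}$ with $\sum p(\phi_{j})^{r}\le1$ form a convex set. Lemma \ref{lemConvex} gives $A$ with $\Prob(A)\ge1-\eps$ and $\Exp(\one_{A}N(\phi)^{r})\le8p(\phi)^{r}$. Replace $p$ by $8p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmProj}]
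$(1)\Rightarrow(2)$. We may assume $\eps\le1/2$. The map $N_{1}(\phi)=[X(\phi)]_{T}^{1/2}$ is continuous at zero by \eqref{eqBracket}. Its finite dimensional restrictions are $\nu(u)=|Mu|$, where $M$ is the square root of the matrix $([X(\phi_{i}),X(\phi_{j})]_{T})$. The function $e^{-|Mu|}$ is the characteristic function of a multivariate Cauchy law. Lemma \ref{lemLinearize} thus gives $A_{1}$ and $p_{1}$ with $\Prob(A_{1})\ge1-\eps$ and $\|\one_{A_{1}}N_{1}(\phi)\|_{L^{r}}\le p_{1}(\phi)$.

Let $\Q=\Prob(\,\cdot\,|A_{1})\le2\Prob$, and decompose $X(\phi)^{T}=m(\phi)+a(\phi)$ under $\Q$ as in (S4). By uniqueness, $m$ and $a$ are linear in $\phi$. Moreover
\[
\|(h\cdot m(\phi))^{*}_{T}\|_{L^{r}(\Q)}\le2\kappa_{r}\|h\|_{u}\,p_{1}(\phi).
\]
Put $N_{2}(\phi)=V_{T}(a(\phi))$. Using (S3) as in Lemma \ref{lemKey}, we get
\[
\Q(N_{2}(\phi)>2\lambda)\le2\rho_{T}(X(\phi)/\lambda)+2\kappa_{r}p_{1}(\phi)/\lambda,
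\]
so $N_{2}$ is continuous at zero in $L^{0}(\Q)$. Computing the variation along dyadic partitions shows that $\nu(u)=V_{T}(\sum u_{j}a(\phi_{j}))$ is a pointwise limit of functions $\sum_{l}|\langle u,x_{l}\rangle|$. Hence $e^{-\nu}$ is positive definite. Lemma \ref{lemLinearize}, now under $\Q$, gives $A_{2}\in\mathcal{F}$ and $p_{2}$ with $\Q(A_{2})\ge1-\eps$ and $\|\one_{A_{2}}N_{2}(\phi)\|_{L^{r}(\Q)}\le p_{2}(\phi)$. Then (2) holds, with $2\eps$ in place of $\eps$, for $A=A_{1}\cap A_{2}$ and $p=2\kappa_{r}p_{1}+p_{2}$.

$(2)\Rightarrow(1)$. Given $Y$, apply (2) to $X^{Y}$ with the constant filtration $\mathcal{F}_{t}=\mathcal{F}$, $t_{0}=0$, $T=1$ and $h=1$.

$(2)\Rightarrow(3)$ for $r=1$. For elementary $H$ and $\|g\|_{u}\le1$, the triangle inequality gives $\Exp(\one_{A}(g\cdot I_{X}(H))^{*}_{T})\le\|H\|_{\pi,p}$. Thus $\rho_{T}(I_{X}(H)/\lambda)\le\eps+\|H\|_{\pi,p}/\lambda$. So $I_{X}$ is continuous, and it extends uniquely by (S1).

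$(3)\Rightarrow(1)$ for $r=1$. Given $Y$, take $X^{Y}$ with the constant filtration. By (3) and \eqref{eqXY}, for each $\eps$ there is $p$ such that $\Prob(\sum|Y(\phi_{j})|>1)\le\eps$ whenever $\sum p(\phi_{j})\le1$. These sums form a convex set, and Lemma \ref{lemConvex} gives $(F_{1})$.
\end{proof}

\section{Stochastic Integration in Banach Spaces}\label{secBanach}

In this section $\Phi$ is a Banach space, $1\le r\le2$, and $r'\in[2,\infty]$ is the conjugate exponent. We say that $\Phi$ satisfies \emph{condition $(C_{r})$} if:
\begin{itemize}
\item for $1\le r<2$, the dual $\Phi'$ has cotype $s$ for some $s<r'$;
\item for $r=2$, every operator $c_{0}\to\Phi'$ is $2$-summing.
\end{itemize}
Thus $(C_{1})$ means that $\Phi'$ has finite cotype. By (B2), $(C_{2})$ holds if $\Phi'$ has cotype $2$.

\begin{theorem}\label{thmBanach}
Fix a rich stochastic basis. The following are equivalent.
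\begin{enumerate}
\item $\Phi$ satisfies $(C_{r})$.
\item $\Phi$ has property $(F_{r})$.
\item For every cylindrical semimartingale $X$ there is a probability $\Q$, equivalent to $\Prob$ and with bounded density, such that $\phi\mapsto X(\phi)^{T}$ is a bounded operator from $\Phi$ into $\mathcal{H}^{r}_{S}(\Q)$ for every $T>0$.
\end{enumerate}
For $r=1$ they are also equivalent to:
\begin{enumerate}[resume]
\item For every cylindrical semimartingale $X$, the map $I_{X}$ has a unique continuous linear extension $\Phi\ptp\bP\to S^{0}$.
\end{enumerate}
Statement (1) implies the others on any stochastic basis.
\end{theorem}

The main step is to pass from finite cotype to $(F_{1})$. We do this by writing any family of vectors as signed averages of polynomially many vectors, with a power gain in norm. The gain absorbs the logarithm of Lemma \ref{lemSW}.

\begin{lemma}\label{lemShort}
Suppose that $\Phi'$ has finite cotype. There are integers $d,D\ge4$ such that, for every $k\ge1$, any $d^{k}$ vectors $x_{i}$ in the unit ball of $\Phi$ can be written as
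\[
x_{i}=D^{-k}\sum_{l=1}^{D^{k}}\sigma_{il}\,y_{l},\qquad\sigma_{il}\in\{-1,1\},\quad\|y_{l}\|\le(d/4)^{k}.
\]
\end{lemma}
\begin{proof}
Let $\Phi'$ have cotype $s$ with constant $c$. Choose $d\ge4$ with $cd^{-1/s}\le1/16$, and put $D=2^{d+1}$. Consider the operator
\[
U:\ell_{1}(\{-1,1\}^{d};\Phi)\to\ell_{\infty}^{d}(\Phi),\qquad Uv=\Big(\sum_{\sigma}\sigma_{i}v_{\sigma}\Big)_{i\le d}.
\]
For $f=(f_{i})\in\ell_{1}^{d}(\Phi')$ we have
\[
\sum\|f_{i}\|\le cd^{1-1/s}\max_{\sigma}\Big\|\sum\sigma_{i}f_{i}\Big\|\le\frac{d}{16}\|U'f\|.
\]
By the duality between lower bounds for $U'$ and openness of $U$, each $(x_{i})_{i\le d}$ in the unit ball equals $Uv$ for some $v$ with $\sum\|v_{\sigma}\|\le d/8$. Cut each nonzero $v_{\sigma}$ into $\lceil2^{d+3}\|v_{\sigma}\|/d\rceil$ equal pieces. There are at most $D$ pieces in all, each of norm at most $d/2^{d+3}$. Multiply them by $D$, and add zeros to obtain exactly $D$ vectors. This proves the case $k=1$.

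Assume the assertion for $k$, and index $d^{k+1}$ vectors as $x_{j,i}$ with $j\le d^{k}$ and $i\le d$. For each $j$ write $x_{j,i}=D^{-1}\sum_{l\le D}\sigma^{j}_{il}y_{j,l}$ with $\|y_{j,l}\|\le d/4$. For each $l$, the induction hypothesis applied to $(y_{j,l})_{j}$ gives $y_{j,l}=D^{-k}\sum_{l'\le D^{k}}\tau^{l}_{jl'}w_{l,l'}$, with signs $\tau^{l}_{jl'}$ and $\|w_{l,l'}\|\le(d/4)^{k+1}$. Substituting gives the assertion for $k+1$.
\end{proof}

\begin{proposition}\label{propF1}
If $\Phi'$ has finite cotype, then $\Phi$ has property $(F_{1})$.
\end{proposition}
\begin{proof}
Let $Y:\Phi\to L^{0}$ be continuous and linear, and let $0<\eps<1$. Apply Theorem \ref{thmWeak} to $X^{Y}$ with the constant filtration. We get $A_{0}$ with $\Prob(A_{0})\ge1-\eps$ such that $Z=\one_{A_{0}}Y$ satisfies $\Prob(|Z(x)|>\lambda)\le c\|x\|/\lambda$.

For any $d^{k}$ vectors $x_{i}$ in the unit ball, Lemma \ref{lemShort} gives $\max_{i}|Z(x_{i})|\le D^{-k}\sum_{l}|Z(y_{l})|$. By Lemma \ref{lemSW},
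\[
\Prob\Big(\max_{i}|Z(x_{i})|>(d/2)^{k}\Big)\le8c\,2^{-k}\log(1+D^{k})=:\eps_{k}.
\]
Apply Lemma \ref{lemExhaust} to the events $\{|Z(x)|>(d/2)^{k}\}$, $\|x\|\le1$, with all $c_{\alpha}=d^{-k}$. We obtain $A_{k}$ with $\Prob(A_{k})\ge1-\eps_{k}$ and
\[
\Prob\big(A_{k}\cap\{|Z(x)|>(d/2)^{k}\}\big)\le d^{-k},\qquad\|x\|\le1.
\]
Choose $k_{0}\ge1$ with $\sum_{k\ge k_{0}}\eps_{k}\le\eps$, and let $A=A_{0}\cap\bigcap_{k\ge k_{0}}A_{k}$. Then $\Prob(A)\ge1-2\eps$, and for $\|x\|\le1$,
\[
\Exp(\one_{A}|Y(x)|)\le(d/2)^{k_{0}}+\sum_{k\ge k_{0}}(d/2)^{k+1}d^{-k}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBanach}]
\textbf{Step 1: $(1)\Rightarrow(2)$.} For $r=1$ this is Proposition \ref{propF1}. Let $r>1$. By (B2) and the comment after (B3), every operator from a space $L^{\infty}$ into $\Phi'$ is $r'$-summing. Also, $\Phi'$ has finite cotype. For $r=2$ this holds because otherwise (B1) would give contractions $v:\ell_{\infty}^{n}\to\Phi'$ with $\pi_{2}(v)\ge\sqrt{n}/2$.

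Given $Y$ and $\eps$, Proposition \ref{propF1} provides $A$ with $\Prob(A)\ge1-\eps$ such that $Z=\one_{A}Y$ is bounded from $\Phi$ into $L^{1}$. For $\phi_{1},\dots,\phi_{n}$ choose $g_{i}\in L^{\infty}$ with $\sum|g_{i}|^{r'}\le1$ and $\sum g_{i}Z(\phi_{i})=(\sum|Z(\phi_{i})|^{r})^{1/r}$. Then
\[
\Exp\Big(\sum|Z(\phi_{i})|^{r}\Big)^{1/r}=\sum(Z'g_{i})(\phi_{i})\le\pi_{r'}(Z')\Big(\sum\|\phi_{i}\|^{r}\Big)^{1/r}.
\]
For small $\eta>0$, Markov's inequality shows that Lemma \ref{lemConvex} applies to the convex set of sums $\sum|Z(\phi_{i})|^{r}$ with $\sum\|\phi_{i}\|^{r}\le\eta$. This gives $(F_{r})$.

\textbf{Step 2: (2) implies (3), and (4) if $r=1$.} Statement (4) follows from Theorem \ref{thmProj}. The same theorem gives events $A_{k}$ with $\Prob(A_{k})\ge1-2^{-k}$ and constants $c_{k}$ such that
\[
\Exp\big(\one_{A_{k}}((h\cdot X(\phi))^{*}_{k})^{r}\big)\le c_{k},\qquad\|h\|_{u}\le1,\ \|\phi\|\le1.
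\]
Let $B_{j}=\bigcap_{k\ge j}A_{k}$ and $w=\sum_{j\ge1}2^{-j}(1+c_{j})^{-1}\one_{B_{j}}$. Then $0<w\le1$ a.s. Using $B_{j}\subseteq A_{k}$ for $j\le k$, and $B_{j}\subseteq A_{j}$ for $j>k$, we find $\Exp(w\,((h\cdot X(\phi))^{*}_{k})^{r})\le c_{k}+1$. By (S5), statement (3) holds with $d\Q=w\,d\Prob/\Exp w$.

\textbf{Step 3: the converse for $r<2$.} Assume (3), or assume (4) and $r=1$. Apply it to $X^{Y}$, using \eqref{eqXY} in the second case. It follows that for every continuous linear $Y:\Phi\to L^{0}(\mathcal{F}_{t_{0}})$,
\begin{equation}\label{eqBounded}
\Big\{\sum|Y(\phi_{i})|^{r}:\sum\|\phi_{i}\|^{r}\le1\Big\}\quad\text{is bounded in probability.}
\end{equation}

Suppose that $r<2$ and $(C_{r})$ fails, so that $s(\Phi')\ge r'>2$. Let $\theta_{k,i}$ be independent $\mathcal{F}_{t_{0}}$-measurable variables with characteristic function $e^{-|u|^{r}}$. Their $r$th absolute moment is infinite. By the law of large numbers there are $n_{k}$ with
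\[
\Prob\Big(\frac{1}{n_{k}}\sum_{i\le n_{k}}|\theta_{k,i}|^{r}\ge4^{kr}\Big)\ge\frac12.
\]
By (B1) there are $f_{k,i}\in\Phi'$ and unit vectors $\phi_{k,i}$, $i\le n_{k}$, such that $f_{k,i}(\phi_{k,i})\ge1/2$ and $\sum_{i}|f_{k,i}(\phi)|^{r}\le\|\phi\|^{r}$ for all $\phi$. The series
\[
Y(\phi)=\sum_{k\ge1}2^{-k}\sum_{i\le n_{k}}\theta_{k,i}f_{k,i}(\phi)
\]
converges a.s.\ to a symmetric $r$-stable variable of scale at most $\|\phi\|$. So $Y$ is linear and continuous.

Condition on the absolute values of all the $\theta_{k,i}$. Changing the sign of $\theta_{k,i}$ shows that $|Y(\phi_{k,i})|\ge2^{-k-1}|\theta_{k,i}|$ with conditional probability at least $1/2$. By Lemma \ref{lemHalf},
\[
\Prob\Big(\frac{1}{n_{k}}\sum_{i\le n_{k}}|Y(\phi_{k,i})|^{r}\ge\frac14\,2^{(k-1)r}\Big)\ge\frac16\qquad\text{for all }k.
\]
This contradicts \eqref{eqBounded}.

\textbf{Step 4: the converse for $r=2$.} Again (3) gives \eqref{eqBounded}. Let $v:c_{0}\to\Phi'$ be an operator and put $f_{j}=ve_{j}$, so that $\sum|f_{j}(\phi)|\le\|v\|\|\phi\|$. Let $Y(\phi)=\sum\theta_{j}f_{j}(\phi)$, with $(\theta_{j})$ as in Example \ref{exLog}. By \eqref{eqBounded} there is $K>0$ such that $\Prob(\sum_{i}Y(\phi_{i})^{2}>K^{2})\le1/4$ whenever $\sum\|\phi_{i}\|^{2}\le1$.

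Fix such a finite family and put $b_{j}=(\sum_{i}f_{j}(\phi_{i})^{2})^{1/2}$. L\'evy's inequality gives $\Prob(\sup_{j}b_{j}|\theta_{j}|>K)\le1/2$. By independence, the numbers $\Prob(b_{j}|\theta_{j}|>K)=\frac{2}{\pi}\arctan(b_{j}/K)$ are at most $1/2$ and have sum at most $\log2$. Hence $b_{j}\le K$, the $j$th number is at least $b_{j}/(2K)$, and $\sum b_{j}\le2K$. If $g_{i}\in c_{0}$ satisfy $\sup_{j}\sum_{i}g_{i}(j)^{2}\le1$, then
\[
\sum_{i}(vg_{i})(\phi_{i})=\sum_{j}\sum_{i}g_{i}(j)f_{j}(\phi_{i})\le\sum_{j}b_{j}\le2K.
\]
Taking the supremum over $(\phi_{i})$ gives $\pi_{2}(v)\le2K$.
\end{proof}

\begin{example}
Hilbert spaces, $C(K)$, and $L^{s}$ with $2\le s\le\infty$ have duals of cotype $2$, so (3) holds for them with $r=2$. For $L^{s}[0,1]$ with $1<s<2$, it holds exactly when $r<s$. Statement (4) holds for all these spaces. It fails for $\ell_{1}$, for $L^{1}[0,1]$, and for the reflexive space $(\bigoplus_{n}\ell_{1}^{n})_{\ell_{2}}$.
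\end{example}

\section{Stochastic Integration in Nuclear Spaces}\label{secNuclear}

\begin{definition}
A cylindrical semimartingale $X$ on a locally convex space is a \emph{good integrator} if $I_{X}:\Phi\otimes\bP\to S^{0}$ is continuous for the seminorms $\sup_{t,\omega}p(H_{t}(\omega))$.
\end{definition}

Let $\bP(\Phi)$ be the space of weakly predictable processes with bounded range. When $\Phi$ is complete, barrelled and nuclear, the definition says that $I_{X}$ extends continuously from $\bP(\Phi)$ into $S^{0}$. This is the property considered in \cite[Definition 4.11]{FM21}; compare Remark \ref{remLcx}.

\subsection{Every Cylindrical Semimartingale Is a Good Integrator}

Let $\Phi$ be nuclear, and let $H$ be a weakly predictable $\Phi$-valued process. Each $\Phi_{p}$ is separable, so $p(H)$ is predictable. We denote by $\mathcal{P}_{*}(\Phi)$ the space of those $H$ for which $p(H)^{*}_{T}<\infty$ a.s.\ for every continuous seminorm $p$ and every $T$. It contains $\bP(\Phi)$ and the locally bounded integrands of \cite{FM21}. We give it the \emph{ucp topology}, in which the sets $\{H:\Prob(p(H)^{*}_{T}>1)\le\eps\}$ form a basis of neighborhoods of zero.

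\begin{theorem}\label{thmNuclear}
Let $X$ be a cylindrical semimartingale on a nuclear space $\Phi$.
\begin{enumerate}
\item $I_{X}$ has a unique continuous linear extension $H\mapsto\int H\,dX$ from $(\mathcal{P}_{*}(\Phi),\mathrm{ucp})$ into $S^{0}$. In particular, $X$ is a good integrator.
\item Let $H^{k},H\in\mathcal{P}_{*}(\Phi)$, with $f(H^{k})\to f(H)$ pointwise for each $f\in\Phi'$. Suppose that $\sup_{k}p(H^{k})^{*}_{T}<\infty$ a.s.\ for all $p$ and $T$. Then $\int H^{k}\,dX\to\int H\,dX$ in $S^{0}$.
\end{enumerate}
\end{theorem}

The proof uses the following expansion, which supplies the logarithmic weight.

\begin{lemma}\label{lemExpand}
Let $p$ be a continuous seminorm on a nuclear space $\Phi$. There are a continuous seminorm $q$, functionals $f_{i}$ with $|f_{i}|\le q$, and vectors $\phi_{i}\in\Phi$ such that
\[
\sum_{i}\log(1+i)\,p(\phi_{i})\le1,\qquad\lim_{n}p\Big(\phi-\sum_{i\le n}f_{i}(\phi)\phi_{i}\Big)=0\quad(\phi\in\Phi).
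\]
\end{lemma}
\begin{proof}
By enlarging $p$ we may assume it is Hilbertian. A product of four Hilbert--Schmidt operators has singular values $s_{j}$ with $\sum s_{j}^{1/2}<\infty$. So for some continuous Hilbertian seminorm $q$ we have $i_{p}\phi=\sum s_{j}g_{j}(\phi)u_{j}$, where $|g_{j}|\le q$ and the $u_{j}$ are unit vectors of $\Phi_{p}$. By density, $u_{j}=\sum_{k\ge0}i_{p}\psi_{jk}$ with $p(\psi_{jk})\le2^{1-k}$.

List the pairs $(g_{j},s_{j}\psi_{jk})$ with $p(s_{j}\psi_{jk})>0$ as $(f_{i},\phi_{i})$, in decreasing order of $p(\phi_{i})$. Since $\sum p(\phi_{i})^{1/2}<\infty$, we have $p(\phi_{i})=O(i^{-2})$. It remains to divide the $\phi_{i}$ by a large constant and to multiply the $f_{i}$ and $q$ by it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNuclear}]
\textbf{Step 1: continuity on elementary integrands.} Fix $T$ and $\eps$. Take $A$ and $p$ from Theorem \ref{thmWeak}, and then $q$, $f_{i}$, $\phi_{i}$ from Lemma \ref{lemExpand}. Put $R_{n}\phi=\sum_{i\le n}f_{i}(\phi)\phi_{i}$.

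Let $H=\sum_{j\le l}h_{j}\psi_{j}$ be elementary with $q(H)\le1$ everywhere. Then $\|f_{i}(H)\|_{u}\le1$, so \eqref{eqWeak} and Lemma \ref{lemSW} give
\[
\Prob\big(A\cap\{I_{X}(R_{n}H)^{*}_{T}>\lambda\}\big)\le8/\lambda.
\]
We have $H-R_{n}H=\sum_{j\le l}h_{j}(\psi_{j}-R_{n}\psi_{j})$ and $p(\psi_{j}-R_{n}\psi_{j})\to0$. By \eqref{eqWeak}, $\one_{A}I_{X}(H-R_{n}H)^{*}_{T}\to0$ in probability. Thus the same bound holds for $I_{X}(H)$. Applying it to $gH$ with $\|g\|_{u}\le1$, we get $\rho_{T}(I_{X}(H)/\lambda)\le\eps+8/\lambda$.

Now let $H$ be any elementary integrand, and put $\lambda=8/\eps$. Apply the last bound to $\lambda H\one_{\{q(\lambda H)\le1\}}$. By locality,
\[
\rho_{T}(I_{X}(H))\le2\eps+\Prob\big(q(H)^{*}_{T}>\eps/8\big).
\]
By linearity, $I_{X}$ is continuous for the ucp topology.

\textbf{Step 2: density.} Let $p$ be any continuous seminorm, with $q$ and $R_{n}$ associated to it as above. For $H\in\mathcal{P}_{*}(\Phi)$ and $K>0$, the process $\one_{\{q(H)\le K\}}R_{n}H$ is elementary, and
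\begin{equation}\label{eqApprox}
p(H-R_{n}H)\le K\sum_{i>n}p(\phi_{i})\quad\text{on }\{q(H)\le K\}.
\end{equation}
Choose $K$ so that $\Prob(q(H)^{*}_{T}>K)\le\eps$, and then choose $n$ so that the right side is at most $1$. This shows that the elementary integrands are dense. Assertion (1) now follows from Step 1 and (S1).

\textbf{Step 3: dominated convergence.} We may assume $H=0$. Fix a basic ucp neighborhood, given by $p$, $T$ and $\eps$. With $q$ as in Step 2, put $G=\sup_{k}q(H^{k})$. By \eqref{eqApprox} there are $K$ and $n$ such that $H^{k}-\one_{\{G\le K\}}R_{n}H^{k}$ lies in this neighborhood for all $k$. For these $K$ and $n$, (S1) gives
\[
I_{X}(\one_{\{G\le K\}}R_{n}H^{k})=\sum_{i\le n}\big(\one_{\{G\le K\}}f_{i}(H^{k})\big)\cdot X(\phi_{i})\longrightarrow0\qquad(k\to\infty).
\]
Since the neighborhood was arbitrary, (2) follows from (1).
\end{proof}

\begin{remark}
With this integral, the good integrator hypothesis is automatically satisfied by every continuous $X$ in the Riemann representation, the integration by parts formula, the stochastic Fubini theorem and the results on evolution equations of \cite[Sections 5.2 and 6]{FM21}. The same is true in \cite[Section 4]{FM23} and in the construction of the vector-valued integral in \cite{FM25}.
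\end{remark}

\subsection{A Characterization of Nuclearity}

\begin{theorem}\label{thmConverse}
Fix any stochastic basis. A metrizable locally convex space $\Phi$ is nuclear if and only if every cylindrical semimartingale on $\Phi$ is a good integrator.
\end{theorem}
\begin{proof}
One direction is Theorem \ref{thmNuclear}. Suppose that $\Phi$ is not nuclear, and let $p$ be a seminorm for which the condition in (B3) fails. Let $p\le q_{1}\le q_{2}\le\cdots$ be seminorms generating the topology. For each $k$ the map $\Phi'_{p}\to\Phi'_{q_{k}}$ is not $1$-summing. So there are finitely many $f_{k,i}\in\Phi'_{p}$ with
\[
\sum_{i}|f_{k,i}(\phi)|\le2^{-k}p(\phi)\quad(\phi\in\Phi),\qquad\sum_{i}q_{k}'(f_{k,i})>k.
\]
Choose $\phi_{k,i}$ with $q_{k}(\phi_{k,i})\le1/k$ and $\sum_{i}f_{k,i}(\phi_{k,i})\ge1$. Take pairwise disjoint intervals $J_{k,i}\subseteq(0,1]$ of positive length, and define
\[
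X_{t}(\phi)=\sum_{k,i}f_{k,i}(\phi)\,\frac{|J_{k,i}\cap[0,t]|}{|J_{k,i}|}.
\]
The total variation of $X(\phi)$ is at most $p(\phi)$, so $X$ is a cylindrical semimartingale. The elementary integrands $H^{k}=\sum_{i}\one_{J_{k,i}}\phi_{k,i}$ tend to zero uniformly, but $I_{X}(H^{k})_{1}\ge1$.
\end{proof}

\begin{example}
Metrizability cannot be omitted. Let $\Phi$ be the space of finitely supported functions on an uncountable set $\Gamma$, with the seminorms $p_{w}(x)=\max_{\gamma}w_{\gamma}|x_{\gamma}|$, where $w:\Gamma\to(0,\infty)$ is arbitrary. The spaces $\Phi_{p_{w}}$ are not separable, so $\Phi$ is not nuclear.

Let $X$ be a cylindrical semimartingale on $\Phi$, and fix $t$ and $\eps$. Theorem \ref{thmWeak} gives $A$ and $w$ with $\Prob(A)\ge1-\eps$ and $\Exp(\one_{A}|X_{t}(x)|^{1/2})\le2p_{w}(x)^{1/2}$. Put $\xi_{\gamma}=\one_{A}X_{t}(e_{\gamma})/w_{\gamma}$. Taking $x=\sum\sigma_{\gamma}e_{\gamma}/w_{\gamma}$ and using Khintchine's inequality, we see that $\sum\xi_{\gamma}^{2}<\infty$ a.s.\ over every countable set of indices. So for each $\delta>0$ only finitely many $\gamma$ have $\Prob(|\xi_{\gamma}|>\delta)>\delta$, and only countably many $\xi_{\gamma}$ are nonzero.

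Letting $t$ and $\eps$ run through the rationals, we find that $X(e_{\gamma})=0$ outside a countable set $\Gamma_{0}$. Thus $X$ factors through the coordinate projection onto the functions supported by $\Gamma_{0}$. That space is nuclear, because the $n$th weight may be multiplied by $2^{n}$. By Theorem \ref{thmNuclear}, $X$ is a good integrator.
\end{example}

\section{Final Remarks and Comparison With Earlier Work}\label{secFinal}

The setting and the two questions come from \cite{FM21}, which builds on \"Ust\"unel's integral for projective systems of semimartingales \cite{Ustunel}. The sufficient conditions for continuity in \cite{FM21,FM25} are conditions on the integrator. Ours are conditions on the space alone. They are also necessary in Theorems \ref{thmProj}, \ref{thmBanach} and \ref{thmConverse}.

Kurtz and Protter \cite{KP} integrate with respect to cylindrical semimartingales on a Banach space under a hypothesis of good integrator type. Theorem \ref{thmConverse} shows that this is a real restriction in every infinite dimensional Banach space. Theorems \ref{thmLog} and \ref{thmBanach} describe integrands that need no such hypothesis.

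The closest probabilistic antecedents of our estimates concern Hilbert spaces. Badrikian and \"Ust\"unel \cite{BU} studied the radonification of cylindrical semimartingales, and Jakubowski, Kwapie\'n, Raynaud de Fitte and Rosi\'nski \cite{JKRR} proved that a single Hilbert--Schmidt operator suffices. Lemma \ref{lemKey} belongs to the same circle of ideas, and we regard the Hilbert space case of Theorem \ref{thmBanach}(4) as essentially contained in their theorem.

The use of a change of measure to gain integrability goes back to Dellacherie \cite{Dellacherie} and M\'emin \cite{Memin}, who treat countably many real semimartingales. Theorem \ref{thmBanach}(3) says exactly when this can be done uniformly on the unit ball of a Banach space. Jakubowski and Riedle \cite{JR} point out that a cylindrical semimartingale decomposition may fail to exist, even for cylindrical L\'evy processes. By Theorem \ref{thmBanach} and (S4), it always exists under an equivalent measure when $\Phi'$ has finite cotype.

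Property $(F_{r})$ is the conclusion of the factorization theorems of Nikishin \cite{Nikishin} and Maurey \cite{Maurey}. Its relation to the cotype of the dual, and the use of stable variables to show necessity, are due to Maurey and Pisier \cite{Maurey,MP}. We claim no priority for the equivalence of (1) and (2) in Theorem \ref{thmBanach}. The versions of Proposition \ref{propF1} known to us use an approximation property, which is why we gave a direct proof.

For spaces that are neither normable nor nuclear, Theorem \ref{thmProj} still gives the exact criterion $(F_{1})$. We do not have a geometric reformulation of it in that generality.

\end{document}
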